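\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ft}{\mathfrak{t}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Spectral resolution of Robin Laplacians in sectors]{Point spectrum and spectral resolution of Robin Laplacians in infinite sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

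\begin{abstract}
Let $T^\gamma_\alpha$ be the Laplacian in an infinite planar sector of opening $2\alpha\in(0,2\pi)$, with the conditions $\partial_\nu u=\gamma_0u$ and $\partial_\nu u=\gamma_1u$ on the two sides, where $\gamma_0,\gamma_1\in\CC$ are arbitrary. We find all its eigenvalues, isolated or embedded. They are the numbers
\[
E_n=-\frac{\gamma_0^2+\gamma_1^2+2\gamma_0\gamma_1\cos\beta_n}{\sin^2\beta_n},\qquad \beta_n=2(2n-1)\alpha,
\]
for which $\beta_n<\pi$ and both $\gamma_0+\gamma_1\cos\beta_n$ and $\gamma_1+\gamma_0\cos\beta_n$ have positive real parts. For real parameters we show that there are no embedded eigenvalues and no singular continuous spectrum, that the bulk and surface waves are asymptotically complete, and that the wave operator is given by an explicit formula. This diagonalizes the operator for every angle and every pair of real parameters.
\end{abstract}

\maketitle

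\section{Introduction}

Given $\alpha\in(0,\pi)$, consider in polar coordinates the sector and its two sides,
\[
U_\alpha=\{r>0,\ 0<\theta<2\alpha\},\qquad \Gamma_0=\{\theta=0\},\qquad \Gamma_1=\{\theta=2\alpha\}.
\]
For $\gamma=(\gamma_0,\gamma_1)\in\CC^2$ let $T^\gamma_\alpha$ be the operator $-\Delta$ in $L^2(U_\alpha)$ with the condition $\partial_\nu u=\gamma_ju$ on $\Gamma_j$, where $\partial_\nu$ is the outward normal derivative. That is, $T^\gamma_\alpha$ is the m-sectorial operator generated by the closed form
\[
\ft(u,u)=\int_{U_\alpha}|\nabla u|^2dx-\gamma_0\int_{\Gamma_0}|u|^2ds-\gamma_1\int_{\Gamma_1}|u|^2ds,\qquad u\in H^1(U_\alpha).
\]
It is self-adjoint for $\gamma\in\RR^2$.

Khalile and Pankrashkin \cite{KP} studied the case $\gamma_0=\gamma_1>0$. They proved that the discrete spectrum is finite, that it has at least $c/\alpha$ points for small $\alpha$, and that the $n$th eigenvalue is $-\gamma_0^2/((2n-1)\alpha)^2+O(1)$ as $\alpha\to0$. They left the embedded eigenvalues as an open question. The even part of their operator corresponds to a Robin--Neumann problem known in hydrodynamics as the sloping beach problem. There Ursell \cite{U} had found eigenfunctions with the eigenvalues
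\begin{equation}\label{ursell}
-\frac{\gamma_0^2}{\sin^2((2n-1)\alpha)},\qquad (2n-1)\alpha<\frac\pi2,
\end{equation}
and Komech, Merzon and Zhevandrov \cite{KMZ} had shown that this problem has no other negative eigenvalues. See also Lyalinov \cite{L}, and the recent paper of Pankrashkin \cite{P}, which explains the connection and classifies the threshold resonances for equal parameters. Positive eigenvalues in non-convex sectors are excluded by the Rellich-type theorem of \cite{BFHT}.

Solutions related to the continuous spectrum are classical in diffraction theory. They go back to Malyuzhinets \cite{M}, see the review \cite{ON}. For the negative part of the essential spectrum in the Robin--Neumann case they are studied in \cite{LF}. We are not aware of a proof that such solutions are complete for a general angle, nor of a determination of the point spectrum for two general parameters, even real ones.

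We settle both questions. Theorem~\ref{thm-point} lists all eigenvalues of $T^\gamma_\alpha$ for all $\alpha\in(0,\pi)$ and $\gamma\in\CC^2$, including those in the essential spectrum and at its thresholds. They are
\begin{equation}\label{En}
E_n=-\frac{\gamma_0^2+\gamma_1^2+2\gamma_0\gamma_1\cos\beta_n}{\sin^2\beta_n},\qquad \beta_n=2(2n-1)\alpha,
\end{equation}
where $n\in\NN=\{1,2,\dots\}$ is subject to
\begin{equation}\label{allowed}
\beta_n<\pi,\qquad \Re(\gamma_1+\gamma_0\cos\beta_n)>0,\qquad \Re(\gamma_0+\gamma_1\cos\beta_n)>0.
\end{equation}
For $\gamma_0=\gamma_1>0$ this reduces to \eqref{ursell}. The number of eigenvalues is given in Corollary~\ref{cor-count} and depends on $\alpha$ and $\Re\gamma$ only. Embedded eigenvalues never occur for real $\gamma$, but they do occur for some complex $\gamma$. The rest of the spectrum is described in Theorem~\ref{thm-spec}. For real $\gamma$, Theorem~\ref{thm-ac} shows that every state orthogonal to the eigenfunctions splits for large times into a free wave and at most two surface waves. Thus the singular continuous spectrum is empty and $T^\gamma_\alpha$ is determined up to unitary equivalence. The unitary map is computed in Theorem~\ref{thm-explicit}.

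The Sommerfeld transform and its functional equations, which we use throughout, are due to Malyuzhinets \cite{M}; a related reduction underlies \cite{KMZ}. Our eigenfunctions extend those of Ursell, and similar sums of exponentials appear for reflected Brownian motion in \cite{DM}. Our main tool is Proposition~\ref{prop-main}, in which we count the zeros of a solution of the functional equations without solving them. Applied to eigenfunctions it gives \eqref{En}. Applied to generalized eigenfunctions, together with Cook's method and a standard Hilbert--Schmidt expansion, it gives asymptotic completeness. We do not discuss eigenfunction expansions for non-real $\gamma$.

\section{Preliminaries}

We write $\omega=2\alpha$, $U=U_\alpha$, $T=T^\gamma_\alpha$, $e_\tau=(\cos\tau,\sin\tau)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Indices referring to the sides are taken modulo $2$. Scalar products are antilinear in the first argument.

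\subsection{Solutions and fluxes}\label{ss-sol}

A \emph{solution with energy} $E\in\CC$ is a function $u$ such that $\langle x\rangle^{-3/2}u\in H^1(U)$ and $\ft(w,u)=E\langle w,u\rangle$ for all $w\in H^1(U)$ with bounded support. Away from the vertex it is smooth up to the boundary, with uniform local elliptic estimates. At the vertex we use the following fact \cite{JK,GM}: on a bounded Lipschitz domain, an $H^1$ function whose Laplacian and normal derivative are in $L^2$ belongs to $H^{3/2}$. In the plane $H^{3/2}\subset C^{1/2}$. Applying the local estimates to $u-u(0)$ on rescaled annuli we obtain
\begin{equation}\label{reg}
|u|\le C(1+r^{3/2}),\qquad |\nabla u|\le C(r^{-1/2}+r^{3/2}).
\end{equation}
The same facts show that $D(T)$ embeds continuously into $L^\infty(U)$.

If $-\Delta v=Ev$ in $\RR^2$, the field $V=v\nabla u-u\nabla v$ is divergence free. Its flux through an arc of radius $r\to0$ is $O(r^{1/2})$. Its flux through the ray of angle $\theta$ is
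\[
I(\theta;v)=\int_0^\infty(v\,\partial_\theta u-u\,\partial_\theta v)\,\frac{dr}r .
\]
A \emph{conical cut-off} is a real smooth function $\chi=\eta(r)\chi_\infty(\theta)$, where $\eta=0$ near $0$, $\eta=1$ on $[1,\infty)$, and $\chi_\infty$ is constant near $0$ and near $\omega$. Suppose that $v$ and $\nabla v$ decay faster than any power of $r$ for $\theta\in\supp\chi_\infty'$, and that $v$ satisfies the boundary condition on the sides which meet $\supp\chi$. Then
\begin{equation}\label{flux}
-\int_Uu\,[\Delta,\chi]v\,dx=\int_U\nabla\chi\cdot V\,dx=\int\chi_\infty'(\theta)I(\theta;v)\,d\theta .
\end{equation}
The first equality is an integration by parts. The second is the divergence theorem for $(\chi_\infty-\chi)V$.

\subsection{Complex angles}

Write $E=-k^2$, where $\Re k>0$, or $k=i\kappa$ with $\kappa>0$, or $k=0$. For $k\ne0$ put
\[
X=\CC,\qquad p(z)=k\cos z,\qquad q(z)=k\sin z .
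\]
For $k=0$ let $X$ consist of two copies of $\CC$, labelled $\pm$, with $p(z)=e^{\mp iz}$ and $q(z)=\pm ie^{\mp iz}$. In this case $z\mapsto-z$ is understood to exchange the copies, while real translations preserve them. In all cases $p$ is even, $q=-p'$ is odd, $p^2+q^2=-E$, and
\begin{equation}\label{add}
q(z-\tau)=q(z)\cos\tau-p(z)\sin\tau,\qquad\tau\in\RR.
\end{equation}
We put $A_j=q-\gamma_j$. Next we define $\rho(z)=\Re z-\lambda(\Im z)$ and an open set $\Pi\subset X$ as follows.
\begin{itemize}
\item If $\Re k>0$, let $\lambda(y)=\arctan(\tan(\arg k)\tanh y)$. If $k=0$, let $\lambda=0$. In both cases $\Pi=\{|\rho|<\pi/2\}$.
\item If $k=i\kappa$, take $y_0>0$ smaller than $|\Im z|$ for all non-real zeros $z$ of $A_0A_1$. Let $\lambda$ be smooth and odd, with $0<\lambda\le\pi/2$ on $(0,\infty)$ and $\lambda=\pi/2$ on $[y_0,\infty)$. Let
\[
\Pi=\{0<\Re z<\pi,\ \Im z>0\}\cup\{-\pi<\Re z<0,\ \Im z<0\}.
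\]
This set coincides with $\{|\rho|<\pi/2\}$ where $|\Im z|\ge y_0$.
\end{itemize}
Then $\rho$ is odd, $\rho(z+\tau)=\rho(z)+\tau$ for real $\tau$, $\Pi=-\Pi$, and $\Re p>0$ in $\Pi$. Moreover, $\Re p\ge c(|p|+|q|)$ if $|\rho|\le\pi/4$ and $|\Im z|$ is large.

The function $A_j$ has no zeros if $k=\gamma_j=0$. Otherwise its zeros in the closed strip $|\rho|\le\pi/2$ form one of two configurations:
\begin{itemize}
\item one simple zero, with $|\rho|<\pi/2$, which we call \emph{interior};
\item two zeros counted with multiplicity, both on $\rho=\pi/2$ or both on $\rho=-\pi/2$.
\end{itemize}
For $k\neq0$ this follows from $\rho(\pi-z)=\pi-\rho(z)$, and for $k=0$ it is immediate. Let $\sigma_j\in\{-1,0,1\}$ be the sign of $\rho$ at these zeros, with $\sigma_j=0$ if there are none.

\begin{definition}
Let $\Omega=\{z\in X:0\le\rho(z)\le\omega\}$. For a meromorphic function $S$ on $X$ put $S_0(z)=S(z)$ and $S_1(z)=-S(\omega-z)$. We call $S$ \emph{admissible} if it has no poles and at most polynomial growth in $\Omega$, and if $S_0/A_0$ and $S_1/A_1$ are even.
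\end{definition}

It is enough to have such a function in a neighborhood of $\Omega$, with $S_j/A_j$ even near $\rho=0$. Indeed, the two parity relations then extend it meromorphically to $X$ by successive reflections.

\subsection{The Sommerfeld transform}\label{ss-som}

The function
\[
v_z=e^{-p(z)x_1-q(z)x_2}=e^{-rp(z-\theta)}
\]
satisfies $-\Delta v_z=Ev_z$. The \emph{Sommerfeld transform} of a solution $u$ with energy $E$ is
\begin{equation}\label{som}
S(z)=I(\theta;v_z)=\int_0^\infty\Big(\frac{\partial_\theta u}{r}+q(z-\theta)u\Big)e^{-rp(z-\theta)}dr,\qquad z-\theta\in\Pi .
\end{equation}
For a given $z$ the possible $\theta\in[0,\omega]$ form an interval, and by the divergence theorem the value does not depend on $\theta$. Hence $S$ is holomorphic in $\Pi+[0,\omega]$. The choices $\theta=0$ and $\theta=\omega$ give
\begin{equation}\label{trace}
S_j(z)=A_j(z)\int_{\Gamma_j}u\,e^{-rp(z)}dr,\qquad z\in\Pi .
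\end{equation}
Thus $S_j/A_j$ is even and holomorphic in $\Pi$. If $S=0$, then $u$ and $\partial_\nu u$ vanish on $\Gamma_0$, so $u=0$ by unique continuation. One recovers $u$ by inverting the Laplace transform in
\begin{equation}\label{inverse}
\int_0^\infty u(r,\theta)e^{-rp(z)}dr=\frac{S(\theta+z)-S(\theta-z)}{2q(z)},\qquad z\in\Pi .
\end{equation}

Suppose now that $E>0$. The domain of $S$ then consists of two half-strips whose boundaries share the segment $[0,\omega]$. On almost every ray we have $\int_1^\infty r^{-2}(|u|^2+|\nabla u|^2)dr<\infty$. Using such rays and the Cauchy--Schwarz inequality we get
\begin{equation}\label{blow}
|S(\tau+iy)|\le C|y|^{-3/2},
\end{equation}
locally uniformly in $\tau\in(0,\omega+\pi)$ as $y\to0+$, and in $\tau\in(-\pi,\omega)$ as $y\to0-$. Under such a bound the jump $[S]=S(\cdot+i0)-S(\cdot-i0)$ exists as a distribution on $(0,\omega)$, and $S$ is holomorphic across any open interval on which $[S]=0$, see \cite[Theorems 3.1.11 and 3.1.12]{H}.

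If $\gamma_j=0$, we extend $u$ by even reflection to a thin cone beyond $\Gamma_j$. Then \eqref{som} defines $[S]$ also near the corresponding endpoint of $[0,\omega]$. Let $\Lambda$ be the interval $(0,\omega)$ together with these endpoints.

For $\tau_0\in\Lambda$ and small $\delta>0$, take a conical cut-off with $\chi_\infty$ even about $\tau_0$, equal to $1$ for $|\theta-\tau_0|\le2\delta$ and to $0$ for $|\theta-\tau_0|\ge3\delta$. For $h\in C^\infty_c(\tau_0-\delta,\tau_0+\delta)$ put $v_h=\int h(\tau)v_\tau\,d\tau$. Then
\begin{equation}\label{jump}
[S](h)=-\int u\,[\Delta,\chi]v_h\,dx,
\end{equation}
where the extended $u$ is used if $\tau_0$ is an endpoint. Indeed, let $2\delta\le|\theta-\tau_0|\le3\delta$, and let $y$ be zero or small with the sign of $\tau_0-\theta$. Integration by parts in $\tau$ shows that $\int h(\tau)v_{\tau+iy}\,d\tau$ and its gradient are $O(r^{-N})$ for every $N$, uniformly in $y$ and $\theta$. Hence $I(\theta;v_h)$ is the value on $h$ of $S(\cdot+i0)$ for $\theta<\tau_0$, and of $S(\cdot-i0)$ for $\theta>\tau_0$. Now \eqref{flux} gives \eqref{jump}.

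\begin{lemma}\label{lem-adm}
The Sommerfeld transform of a solution $u$ extends to an admissible function in each of the following cases:
\begin{itemize}
\item[(a)] $E\notin[0,\infty)$;
\item[(b)] $E>0$ and $[S]=0$ near every point of $\Lambda$;
\item[(c)] $u\in H^1(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $z\in\Omega$ with large $|\Im z|$ use \eqref{som} with $|\rho(z)-\theta|\le\pi/4$, where $\theta$ is taken from a fixed finite set. By \eqref{reg}, $S$ is bounded where $\Re p(z-\theta)\ge1$. This gives the growth condition for $k\ne0$ and proves (a).

For $k=0$ there are also two ends of $\Omega$ at which $\Re p(z-\theta)$ is of order $e^{-|\Im z|}$. If $u\in H^1(U)$, we choose rays with $\int_1^\infty r(|u|^2+|\nabla u|^2)dr<\infty$ and get $S(z)=O(|\Im z|^{1/2})$ there. This proves (c) for $E=0$.

In case (b), $S$ is holomorphic near $\Omega$ except possibly at an endpoint of $[0,\omega]$ with $\gamma_j\ne0$, say at $0$. The function $G=S/A_0$ is holomorphic for small $|z|$ and $-\pi<\arg z<\pi/2$. It satisfies $G(z)=G(-z)$ in the first and third quadrants, so it extends to an even function in a punctured disc. By \eqref{blow} in the lower half-disc and by parity, $|G|\le C|\Im z|^{-3/2}$. The mean value inequality for the subharmonic function $|G|^{1/2}$, on the disc of center $z$ and radius $|z|/2$, gives $|G(z)|\le C|z|^{-3/2}$. As $G$ is even, the singularity is removable. Note that this argument uses $[S]=0$ only near the endpoint.

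Finally, let $E>0$ and $u\in H^1(U)$. Put $\eta_R=1-\eta(r/R)$ and $V=v_h\nabla u-u\nabla v_h$. By \eqref{jump} and \eqref{flux},
\[
[S](h)=\lim_{R\to\infty}\int\eta_R\nabla\chi\cdot V\,dx=-\lim_{R\to\infty}\int\chi\nabla\eta_R\cdot V\,dx .
\]
Since $v_h$ and $\nabla v_h$ are bounded, the last integral is $O(\|u\|_{H^1(U\cap\{r>cR\})})$. Hence $[S]=0$ and (b) applies.
\end{proof}

\section{Zeros of admissible functions}

\begin{proposition}\label{prop-main}
Let $(k,\gamma_0,\gamma_1)\ne(0,0,0)$ and let $S\not\equiv0$ be admissible. For each $j$ with $\sigma_j=1$, let $D_j$ be a non-empty subfamily of the zeros of $A_j$ in $0<\rho\le\pi/2$, listed with multiplicity. Assume that $S_j$ vanishes on $D_j$ with at least these multiplicities. Then:
\begin{itemize}
\item[(a)] if $\sigma_j=1$, then $D_j$ has just one element $z_j$, and if $\sigma_j\le0$, then $A_j$ has an interior zero $z_j$;
\item[(b)] $z_1=(2n-1)\omega-z_0$ for some $n\in\NN$;
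\item[(c)] the zeros of $S$ in $\Omega$ lie in a finite set determined by $z_0$ and $z_1$.
\end{itemize}
\end{proposition}

Let $\nu_j(z)$ and $a_j(z)$ be the orders of $S_j$ and $A_j$ at $z$. They are finite also for $k=0$, since by parity $S$ cannot vanish identically on just one copy of $\CC$. We regard $\nu$ as a non-negative function on
\[
Y=\{0,1\}\times\{z\in X:0<\rho(z)\le\omega\}
\]
and denote by $|\nu|$ the sum of its values. Thus $|\nu|$ counts the zeros of $S$ inside $\Omega$ twice and those on $\partial\Omega$ once.

\subsection{Upper bound for the number of zeros}

\begin{lemma}\label{lem-count}
One has $|\nu|\le\sigma_0+\sigma_1$.
\end{lemma}

\begin{proof}
We use the argument principle in the form in which zeros on smooth parts of the contour have weight $1/2$. The variation of $\arg f$ then means the integral of $\Im(f'f^{-1}dz)$, whose density is bounded near such zeros. Let $C_R=\{\rho=0,\ |\Im z|\le R\}$, oriented downwards.

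We claim that the variation of $\arg A_j$ along $C_R$ tends to $\pi\sigma_j$ as $R\to\infty$. For $k=0$ this is clear, since $q$ runs along the imaginary axis from $i\infty$ to $-i\infty$ and $\sigma_j=\sgn\Re\gamma_j$. For $k\ne0$ apply the argument principle to $A_j$ in $0\le\rho\le\pi$, where the weighted number of zeros is $1+\sigma_j$. Each horizontal side contributes $\pi+o(1)$. The two lateral sides contribute equally, because $A_j(\pi-z)=A_j(z)$. The claim follows.

Now apply the principle to $S$ in $\Omega\cap\{|\Im z|\le R\}$, omitting the discrete set of $R$ for which a horizontal side contains a zero. The lateral sides give the variations of $\arg S_0$ and $\arg S_1$ along $C_R$. The even factors $S_j/A_j$ contribute nothing, by the symmetry of $C_R$. Let $|\nu|_R$ be the part of $|\nu|$ with $|\Im z|\le R$, and let $B(R)$ be the contribution of the horizontal sides. Then
\begin{equation}\label{argp}
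\pi|\nu|_R=\pi(\sigma_0+\sigma_1)+B(R)+o(1).
\end{equation}
Put $\zeta=\lambda(R)+iR$ and
\[
L(R)=\int_0^\omega\big(\log|S(\zeta+\tau)|+\log|S(-\zeta+\tau)|\big)d\tau,
\]
summed over both copies of $\zeta$ if $k=0$. This function is continuous. Outside the omitted set, differentiation and the parity relations give
\[
L'(R)=B(R)+\lambda'(R)\sum_{j=0,1}\log\Big|\frac{A_j(-\zeta)}{A_j(\zeta)}\Big|=B(R)+o(1).
\]
The growth condition gives $L(R)\le C\log R$, so $\liminf L'(R)\le0$. The lemma now follows from \eqref{argp}.
\end{proof}

\subsection{Proof of Proposition \ref{prop-main}}

We have $S_{j+1}(z+\omega)=-S_j(-z)$, and $S_j/A_j$ is even. Therefore
\begin{equation}\label{rec}
\nu_j(z)=\nu_{j+1}(z+\omega)+a_j(z)-a_j(-z).
\end{equation}
For $(j,z)\in Y$ we say that the pairs $(j+l,z+l\omega)$, $l=0,1,\dots$, have the \emph{foot} $(j,z)$. Each pair with $\rho>0$ has exactly one foot. We call the pairs $(j,z)$ with $z\in D_j$ \emph{marked}. Suppose that $(j,z)\in Y$ is the foot of $d\ge1$ marked pairs, counted with multiplicity, and that the last of them has $l=l_*$. Iterating \eqref{rec} gives
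\begin{equation}\label{chain}
\nu_j(z)\ge d-\sum_{0\le l<l_*}a_{j+l}(-z-l\omega).
\end{equation}
In this sum $-\pi/2<\rho(-z-l\omega)<0$. Hence a non-zero term can only come from the interior zero of some $A_i$ with $\sigma_i=-1$.

We need two more observations. First, if $A_j(z_j)=0$ and $\rho(z_j)=0$, then
\begin{equation}\label{edge}
\nu_{j+1}(\omega-z_j)=\nu_j(z_j)\ge1 .
\end{equation}
Indeed, $\nu_j(z_j)=\nu_j(-z_j)+1$ if $z_j\ne-z_j$, and $\nu_j(z_j)$ is odd and non-negative otherwise.

Second, define an involution $\iota$ of $Y$ by
\[
\iota(j,z)=\begin{cases}(j+1,\omega-z),&\rho(z)<\omega,\\(j,2\omega-z),&\rho(z)=\omega.\end{cases}
\]
If neither $A_j$ vanishes on $\rho=0$, then the definition of $S_j$ and the parity relations show that $\nu$ is $\iota$-invariant and takes even values at the fixed points of $\iota$.

By symmetry we may assume $\sigma_0\ge\sigma_1$. Lemma~\ref{lem-count} excludes $\sigma_0+\sigma_1<0$. Together with \eqref{edge} it also excludes $\sigma_0=\sigma_1=0$, because at least one $A_j$ has zeros. So $\sigma_0=1$, and three cases remain.

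\emph{Case $\sigma_1=-1$.} Here $|\nu|=0$. Summed over all feet, the terms subtracted in \eqref{chain} amount to at most $1$. Hence $D_0=\{z_0\}$, the function $A_1$ has an interior zero $z_1$, and $(0,z_0)=(1+l,-z_1+l\omega)$ for some $l\ge1$. This $l$ is odd, which is (b).

\emph{Case $\sigma_1=0$.} Here $|\nu|\le1$. By \eqref{chain}, $D_0=\{z_0\}$, $|\nu|=1$, and $\nu$ is supported at the foot $(l,z_0-l\omega)$ of $(0,z_0)$. If $A_1$ had no zeros, the second observation would make $|\nu|$ even. So $z_1$ exists, and by \eqref{edge} the foot equals $(0,\omega-z_1)$. Thus $l$ is even and $z_1=(l+1)\omega-z_0$.

\emph{Case $\sigma_1=1$.} Here $|\nu|\le2$. By \eqref{chain}, $D_j=\{z_j\}$, and $\nu$ consists of the two feet $(l_0,z_0-l_0\omega)$ and $(1+l_1,z_1-l_1\omega)$, which may coincide. By the second observation $\iota$ maps the first foot to the second. Hence either $l_0+l_1$ is even and $z_1=(l_0+l_1+1)\omega-z_0$, or $l_0+l_1$ is odd and $z_1=(l_0+l_1+2)\omega-z_0$.

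This proves (a) and (b). In each case we have determined $\nu$, which gives (c). \qed

\section{Eigenvalues for complex parameters}

Call $n\in\NN$ \emph{allowed} if it satisfies \eqref{allowed}.

\begin{theorem}\label{thm-point}
For any $\alpha\in(0,\pi)$ and $\gamma\in\CC^2$, the eigenvalues of $T^\gamma_\alpha$ are exactly the numbers $E_n$ from \eqref{En} with allowed $n$. They are pairwise distinct, and each eigenspace is one-dimensional.
\end{theorem}

We first draw some consequences. For $\beta=\beta_n<\pi$ put
\begin{equation}\label{pj}
p_j=\frac{\gamma_{j+1}+\gamma_j\cos\beta}{\sin\beta},\qquad\text{so that}\qquad E_n=-\gamma_j^2-p_j^2,\quad j=0,1.
\end{equation}
Then $n$ is allowed if and only if $\Re p_0>0$ and $\Re p_1>0$.

\begin{corollary}\label{cor-count}
Let $a=\max_j\Re\gamma_j$ and $b=\min_j\Re\gamma_j$. If $a+b\le0$, then $T^\gamma_\alpha$ has no eigenvalues. Otherwise their number is
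\[
\Big\lceil\frac{\arccos(-b/a)}{4\alpha}-\frac12\Big\rceil .
\]
For real $\gamma$ there are no eigenvalues in $[-\max_j\gamma_j^2,\infty)$, and $E_n$ increases strictly with $n$ and with $\alpha$.
\end{corollary}

\begin{proof}
The sum of the last two inequalities in \eqref{allowed} gives $a+b>0$. Under this condition \eqref{allowed} is equivalent to $\beta_n<\arccos(-b/a)$. For real $\gamma$ use \eqref{pj} and $\partial E_n/\partial\beta=2p_0p_1/\sin\beta$.
\end{proof}

The next result is deduced from Theorem~\ref{thm-point} in Appendix~\ref{app}.

\begin{theorem}\label{thm-spec}
The spectrum of $T^\gamma_\alpha$ consists of the eigenvalues and of the set
\[
\Sigma=[0,\infty)\cup\bigcup_{j:\,\Re\gamma_j>0}\big(-\gamma_j^2+[0,\infty)\big).
\]
Each eigenvalue outside $[0,\infty)$ is isolated and algebraically simple.
\end{theorem}

So no eigenvalue is embedded if $\gamma$ is real. On the other hand, for $\gamma_0=\overline{\gamma_1}=1+is$ the eigenvalues are
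\[
E_n=-\frac1{\sin^2((2n-1)\alpha)}+\frac{s^2}{\cos^2((2n-1)\alpha)},\qquad(2n-1)\alpha<\frac\pi2,
\]
and all of them are embedded for large real $s$.

\subsection{Construction of eigenfunctions}\label{ss-exist}

Let $n$ be allowed and $\beta=\beta_n=(2n-1)\omega$. Put
\[
P(\tau)=\frac{\gamma_0\cos(\beta-\tau)+\gamma_1\cos\tau}{\sin\beta},\qquad b_m=P'(m\omega).
\]
Then $P''=-P$, $P^2+P'^2=-E_n$, $b_0=\gamma_0$ and $b_{2n-1}=-\gamma_1$. Since $P(0)=p_0$, $P(\beta)=p_1$ and $\beta<\pi$, we have $\Re P>0$ on $[0,\beta]$. For $0\le m\le2n-2$ let $\tau_m(\theta)=m\omega+\theta$ if $m$ is even, and $\tau_m(\theta)=(m+1)\omega-\theta$ if $m$ is odd. With the index of $\gamma$ taken modulo $2$, define
\begin{equation}\label{eigenf}
u_\gamma=\sum_{m=0}^{2n-2}c_me^{-rP(\tau_m(\theta))},\qquad c_m=\prod_{l=1}^m(b_l+\gamma_l)\prod_{l=m+1}^{2n-2}(b_l-\gamma_l).
\end{equation}
Each term is a multiple of the exponential of a linear function of $x$. It decays exponentially in $U$ and solves $-\Delta u=E_nu$.

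For $1\le m\le2n-2$, the terms $m-1$ and $m$ contribute to $\partial_\nu u_\gamma-\gamma_mu_\gamma$ on $\Gamma_m$ the amount
\[
\big(c_m(b_m-\gamma_m)-c_{m-1}(b_m+\gamma_m)\big)e^{-rP(m\omega)}=0 .
\]
This leaves the first term on $\Gamma_0$ and the last term on $\Gamma_1$. They satisfy the respective boundary conditions because $b_0=\gamma_0$ and $b_{2n-1}=-\gamma_1$. Thus $Tu_\gamma=E_nu_\gamma$.

The first exponential in \eqref{eigenf} differs from those with even $m>0$. It coincides with one having odd $m$ only if $b_{(m+1)/2}=0$. So $u_\gamma\ne0$ whenever $c_0b_1\cdots b_{n-1}\ne0$. This product is a non-zero polynomial in $\gamma$, since for $1\le l\le2n-2$ both coefficients of the linear form $\gamma\mapsto b_l$ are non-zero.

For the remaining $\gamma$, choose $\gamma'$ such that the polynomial is not identically zero on the line $\gamma+\varepsilon\gamma'$. The $H^1(U)$-valued function $\varepsilon\mapsto u_{\gamma+\varepsilon\gamma'}$ is holomorphic near $0$ and not identically zero. Its first non-zero Taylor coefficient satisfies the weak eigenvalue equation for $\gamma$. Hence $E_n$ is an eigenvalue in all cases.

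By \eqref{pj}, the value $E_n$ determines $p_0$ and $p_1$, as their real parts are positive. It therefore determines $P$, through $P(0)=p_0$ and $P'(0)=\gamma_0$. The conditions $P(\beta)=p_1$ and $P'(\beta)=-\gamma_1$ then determine $\beta\in(0,\pi)$. So the $E_n$ are distinct.

\subsection{Absence of other eigenvalues}\label{ss-nec}

Let $Tu=Eu$ with $u\ne0$. Then $(k,\gamma_0,\gamma_1)\ne(0,0,0)$, since otherwise $\nabla u=0$. By Lemma~\ref{lem-adm}, the transform $S\not\equiv0$ of $u$ is admissible.

Let $\sigma_j=1$ and let $\zeta$ be a zero of $A_j$ with $0<\rho(\zeta)\le\pi/2$. We claim that $S_j/A_j$ has no pole at $\zeta$. This is clear from \eqref{trace} if $\zeta\in\Pi$. Otherwise $\zeta$ is the endpoint of a segment in $\Pi$ on which $\Re p(z)\ge c|z-\zeta|$. One takes a vertical segment if $E>0$ and $\zeta$ is real, and a horizontal one in the other cases. Since $u\in L^2(\Gamma_j)$, formula \eqref{trace} gives $S_j/A_j=O(|z-\zeta|^{-1/2})$ on this segment, which proves the claim.

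We may therefore apply Proposition~\ref{prop-main} with $D_j$ consisting of \emph{all} zeros of $A_j$ in $0<\rho\le\pi/2$. It shows that both $A_j$ have interior zeros $z_j$ and that $z_1=\beta_n-z_0$ for some $n$. In particular, $\beta_n=\rho(z_0)+\rho(z_1)<\pi$. By \eqref{add},
\[
\gamma_{j+1}=-q(z_j-\beta_n)=p(z_j)\sin\beta_n-\gamma_j\cos\beta_n .
\]
Hence $p(z_j)=p_j$ and $E=-p_j^2-\gamma_j^2=E_n$. If $z_0,z_1\in\Pi$, then $\Re p_j>0$ and $n$ is allowed.

The only alternative is that $E>0$ and both $z_j$ are real. Then the $\gamma_j=i\kappa\sin z_j$ are purely imaginary, so $\bar u$ is an eigenfunction of $T^{-\gamma}_\alpha$ with the same eigenvalue. The interior zeros for $-\gamma$ are $-z_0$ and $-z_1$. The above argument then gives both $z_0+z_1>0$ and $-z_0-z_1>0$, which is impossible.

Finally, the interior zeros do not depend on $u$. By Proposition~\ref{prop-main}(c), there is a point $z\in\Omega$ at which the transform of no eigenfunction for $E$ vanishes. The linear functional $u\mapsto S(z)$ is then injective on the eigenspace. Theorem~\ref{thm-point} is proved. \qed

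\section{Continuous spectrum for real parameters}

From now on $\gamma\in\RR^2$, and Fourier transforms are unitary. Let
\[
\cH_b=\{g\in L^2(\RR^2):\supp\hat g\subset\overline U\},\qquad
\cH_j=\{g\in L^2(\RR):\supp\hat g\subset[0,\infty)\}.
\]
The model space and the model operator are
\[
\cH=\cH_b\oplus\bigoplus_{\gamma_j>0}\cH_j,\qquad H=(-\Delta)\oplus\bigoplus_{\gamma_j>0}\Big(-\frac{d^2}{ds^2}-\gamma_j^2\Big).
\]
Let $s_j$ and $d_j$ be the Cartesian coordinates along $\Gamma_j$ and along its inner normal. For $g\in\cH$ with components $g_b$ and $g_j$, define $Jg\in L^2(U)$ by
\[
Jg=g_b+\sum_{\gamma_j>0}\sqrt{2\gamma_j}\,g_j(s_j)\,e^{-\gamma_jd_j}\,1_{\{d_j>0\}}\quad\text{in }U.
\]

\begin{theorem}\label{thm-ac}
For any $\alpha\in(0,\pi)$ and $\gamma\in\RR^2$ the strong limit
\[
W=\lim_{t\to+\infty}e^{itT}Je^{-itH}
\]
exists. It is a unitary map of $\cH$ onto the orthogonal complement of the eigenfunctions of $T$, and $TW=WH$. In particular, $T$ has no singular continuous spectrum. Its absolutely continuous spectrum has infinite multiplicity on $(0,\infty)$, and multiplicity $\#\{j:\gamma_j>\sqrt{-E}\}$ at almost every $E<0$.
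\end{theorem}

\subsection{Existence of the wave operator}

We use two kinds of \emph{packets}. Each consists of a vector $g\in\cH$, a solution $w$ of $i\partial_tw=-\Delta w$, and a conical cut-off $\chi$.

\emph{Bulk packets.} Take $\tau_0\in\Lambda$, $\chi$ and $h$ as in \eqref{jump}, and $a\in C_c^\infty(0,\infty)$. Define $\psi$ by $\hat\psi(\kappa e_\tau)=a(\kappa)\overline{h(\tau)}$. If $\tau_0$ is an endpoint, add to $\psi$ its mirror image in the line containing the corresponding side. Let $w(t)=e^{it\Delta}\psi$, and let $g$ be the projection of $\psi$ onto $\cH_b$.

\emph{Surface packets.} Let $\gamma_j>0$ and $g=g_j\in\cH_j$ with $\hat g_j\in C^\infty_c(0,\infty)$. Put $w(t)=\sqrt{2\gamma_j}\,e^{-\gamma_jd_j}(e^{-itH}g)(s_j)$. Let $\chi$ be supported in a thin cone along $\Gamma_j$, with $\chi_\infty=1$ near this side.

In both cases $\chi w(t)\in D(T)$. By non-stationary phase and the decay of $e^{-\gamma_jd_j}$,
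\begin{equation}\label{decay}
|w|+|\nabla w|\le C_N(1+|t|+|x|)^{-N}\quad\text{for }x\in U\cap\supp\nabla\chi,\ t\in\RR,\ N\in\NN .
\end{equation}
Recall that $\|e^{it\Delta}\psi\|_{L^2(\mathcal C)}\to\|\hat\psi\|_{L^2(\pm\mathcal C)}$ as $t\to\pm\infty$, for any cone $\mathcal C$ and in any dimension \cite[Theorem IX.31]{RS}. Consequently, in $L^2(U)$ we have $\chi w(t)\to0$ as $t\to-\infty$ and $\chi w(t)-Je^{-itH}g\to0$ as $t\to+\infty$. Differentiating $e^{itT}\chi w(t)$, as in Cook's method, we find that $Wg$ exists and
\begin{equation}\label{cook}
Wg=-i\int_\RR e^{itT}[\Delta,\chi]w(t)\,dt .
\end{equation}

The surface packets and the bulk packets with $\tau_0\in(0,\omega)$ span a dense subspace of $\cH$. So $W$ exists and intertwines $H$ and $T$. For $g$ in this subspace, the evolved components concentrate in disjoint subcones of $U$ as $t\to+\infty$. Hence $\|Je^{-itH}g\|\to\|g\|$, and $W$ is an isometry into the absolutely continuous subspace of $T$.

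\subsection{Asymptotic completeness}

Let $Z$ be the finite set formed by $0,-\gamma_0^2,-\gamma_1^2$ and the eigenvalues. For $E\in\RR\setminus Z$ we fix a zero $z_j$ of $A_j$ by
\[
z_j=\begin{cases}\arcsin(\gamma_j/k),&E<-\gamma_j^2,\\
\sgn(\gamma_j)\big(\frac\pi2-i\operatorname{arcosh}(|\gamma_j|/k)\big),&-\gamma_j^2<E<0,\\
-i\operatorname{arsinh}(\gamma_j/\kappa),&E>0.\end{cases}
\]
These formulas show that $\sigma_j=\sgn\gamma_j$ and that interior zeros are real. We call the side $\Gamma_j$ \emph{open} at the energy $E$ if $\gamma_j>0$ and $E>-\gamma_j^2$. For an open side
\[
\rho(z_j)=\frac\pi2,\qquad\Im z_j<0,\qquad p(z_j)=i\xi_j,\quad\text{where }\xi_j=\sqrt{E+\gamma_j^2}.
\]

\begin{lemma}\label{lem-uniq}
Let $E\in\RR\setminus Z$. If $S$ is admissible and $S_j(z_j)=0$ for all $j$ with $\gamma_j>0$, then $S\equiv0$.
\end{lemma}

\begin{proof}
Otherwise Proposition~\ref{prop-main}, with $D_j=\{z_j\}$, gives two zeros with the real positive sum $\beta_n$. Those with $\gamma_j\le0$ are interior, hence real and non-positive. Those with $\gamma_j>0$ have $\Im z_j\le0$, with strict inequality for an open side. So no side is open and some $\gamma_j$ is positive. Then $E<0$ and both zeros lie in $\Pi$. The computation of Subsection~\ref{ss-nec} gives $E=E_n$ with an allowed $n$, which contradicts $E\notin Z$.
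\end{proof}

The next lemma is a version of the standard expansion in generalized eigenfunctions, cf.~\cite{B}.

\begin{lemma}\label{lem-exp}
Let the spectral measure $\mu$ of $f\in L^2(U)$ have compact support. There is a measurable family of solutions $u^E$ with energy $E$ such that $\int\|\langle x\rangle^{-3/2}u^E\|_{H^1}d\mu(E)<\infty$ and
\[
F(T)f=\int F(E)\,u^E\,d\mu(E)
\]
for all bounded Borel functions $F$. If $\mu$ is absolutely continuous, it may be replaced by Lebesgue measure.
\end{lemma}

\begin{proof}
Let $m=\langle x\rangle^{-3/2}$ and define $\Phi:L^2(\mu)\to L^2(U)$ by $\Phi F=F(T)f$. Both $\Phi$ and $T\Phi$ are bounded into $D(T)\subset L^\infty(U)$. As $m\in L^2(U)$, the operators $m\Phi$ and $mT\Phi$ are Hilbert--Schmidt. For $w\in D(T)$ the identity $\ft(mw,mw)=\Re\langle m^2w,Tw\rangle+\|w\nabla m\|^2$ yields
\[
\|mw\|_{H^1}\le C(\|mw\|+\|mTw\|).
\]
So $m\Phi$ is Hilbert--Schmidt into $H^1(U)$ and has a kernel $E\mapsto mu^E$ in $L^2(\mu;H^1(U))$. For $w\in H^1(U)$ with bounded support we get
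\[
\int F(E)\big(\ft(w,u^E)-E\langle w,u^E\rangle\big)d\mu(E)=0\quad\text{for all }F.
\]
A countable dense family of $w$ shows that $u^E$ is a solution for $\mu$-a.e.\ $E$. For the last assertion, multiply $u^E$ by the density of $\mu$.
\end{proof}

Let $S^E$ be the Sommerfeld transform of $u^E$. For a packet, \eqref{cook}, \eqref{decay} and Fubini's theorem give
\[
\langle Wg,f\rangle=i\int\!\!\int_Uu^E\,[\Delta,\chi]\overline{w^E}\,dx\,d\mu(E),\qquad w^E=\int_\RR e^{itE}w(t)\,dt .
\]
For a bulk packet, $\overline{w^E}=\frac12\overline{a(\sqrt E)}\,v_h$ if $E>0$, and $w^E=0$ otherwise. At an endpoint one adds the mirror image of $v_h$, which amounts to integrating against the even extension of $u^E$. Hence \eqref{jump} gives
\begin{equation}\label{pair-b}
\langle Wg,f\rangle=-\frac i2\int_{E>0}\overline{a(\sqrt E)}\;[S^E](h)\,d\mu(E).
\end{equation}
For a surface packet on $\Gamma_0$, we have $\overline{w^E}=\sqrt{\pi\gamma_0}\,\xi_0^{-1}\overline{\hat g_0(\xi_0)}\,v_{z_0}$ if $\Gamma_0$ is open, and $w^E=0$ otherwise. As $z_0-\theta\in\Pi$ for small $\theta>0$, we have $I(\theta;v_{z_0})=S^E(z_0)$. The side $\Gamma_1$ is symmetric. So if $\mu(Z)=0$, then \eqref{flux} gives
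\begin{equation}\label{pair-s}
\langle Wg,f\rangle=i\sqrt{\pi\gamma_j}\int_{E>-\gamma_j^2}\frac{\overline{\hat g_j(\xi_j)}}{\xi_j}\,S^E_j(z_j)\,d\mu(E).
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{thm-ac}]
Let $f$ be orthogonal to $\Ran W$ and to all eigenfunctions. We must show that $f=0$. Such vectors form a reducing subspace, so we may assume that $\mu$ has compact support. It has no atoms, so $\mu(Z)=0$.

The left-hand sides of \eqref{pair-b} and \eqref{pair-s} vanish for all $a$ and $\hat g_j$. Take a countable cover of $\Lambda$ and countable dense families of $h$. We find that, for $\mu$-a.e.\ $E$, the jump $[S^E]$ vanishes near $\Lambda$ if $E>0$, and $S_j^E(z_j)=0$ for each open side. If $\gamma_j>0$ and $\Gamma_j$ is not open, then $z_j\in\Pi$, and $S^E_j(z_j)=0$ by \eqref{trace}. Lemmas~\ref{lem-adm} and~\ref{lem-uniq} give $S^E\equiv0$. Hence $u^E=0$ for $\mu$-a.e.\ $E$, and $f=0$.
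\end{proof}

\subsection{Explicit form of the wave operator}

We use the Malyuzhinets function \cite{M,ON},
\[
M(z)=\exp\Big(-\frac12\int_0^\infty\frac{\cosh(sz)-1}{s\cosh(\pi s/2)\sinh(\omega s)}\,ds\Big),\qquad|\Re z|<\frac\pi2+\omega .
\]
It extends to an even meromorphic function which satisfies
\begin{equation}\label{mal}
M(z+\omega)=M(z-\omega)\cot\Big(\frac z2+\frac\pi4\Big)
\end{equation}
and is $O(e^{\pi|\Im z|/(4\omega)})$ at infinity in vertical strips. By \eqref{mal}, its zeros and poles are real, there are no poles in $|\Re z|<3\pi/2+\omega$, and $\pm(\pi/2+\omega)$ are simple zeros. For $E\in\RR\setminus Z$ put $\zeta_0=z_0$, $\zeta_1=\omega-z_1$ and
\begin{gather*}
\Psi(z)=\prod_\pm M\big(z-\omega\pm(z_0+\tfrac\pi2)\big)\,M\big(z\pm(z_1+\tfrac\pi2)\big),\\
K(z,\zeta)=\frac\pi\omega\,\frac{\sin(\pi\zeta/\omega)}{\cos(\pi\zeta/\omega)-\cos(\pi z/\omega)} .
\end{gather*}

\begin{theorem}\label{thm-explicit}
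Let $g\in\cH$ with $\hat g_b\in C_c^\infty(U)$ and $\hat g_j\in C^\infty_c(0,\infty)$. Then $Wg=\int u^EdE$, where for almost every $E$ the function $u^E$ is obtained by \eqref{inverse} from
\begin{multline}\label{explicit}
S^E(z)=-\frac{\Psi(z)}{2\pi}\int_0^\omega K(z,\tau)\frac{\hat g_b(\sqrt Ee_\tau)}{\Psi(\tau)}\,d\tau\\
+\sum_{j:\,\Gamma_j\text{ open}}(-1)^j\,\frac{\Psi(z)K(z,\zeta_j)}{\Psi'(\zeta_j)}\,\frac{\hat g_j(\xi_j)}{2i\sqrt{\pi\gamma_j}} .
\end{multline}
The first term is omitted for $E<0$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem-exp} to $f=Wg$ with Lebesgue measure. For any packet $g'$ we have $\langle Wg',f\rangle=\langle g',g\rangle$. Comparing \eqref{pair-b} and \eqref{pair-s} with Plancherel's formula we get, for almost every $E$,
\begin{equation}\label{data}
[S^E](\tau)=i\hat g_b(\sqrt Ee_\tau)\ \text{ if }E>0,\qquad S^E_j(z_j)=\frac{\hat g_j(\xi_j)}{2i\sqrt{\pi\gamma_j}}\ \text{ if $\Gamma_j$ is open}.
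\end{equation}
As before, $S^E_j(z_j)=0$ for the other sides with $\gamma_j>0$. For $E>0$ the jump vanishes near $0$ and $\omega$, so $S^E$ is holomorphic at these points by the proof of Lemma~\ref{lem-adm}. We show that the right-hand side $\widetilde S$ of \eqref{explicit} has the same properties.

For $z\in\Omega$ the arguments of $M$ in $\Psi(z)$ have real parts of modulus at most $\pi+\omega$. So $\Psi$ is holomorphic and $O(e^{\pi|\Im z|/\omega})$ in $\Omega$. By \eqref{mal},
\[
\frac{\Psi(-z)}{\Psi(z)}=-\frac{\tan((z+z_0)/2)}{\tan((z-z_0)/2)}=\frac{A_0(-z)}{A_0(z)} .
\]
Thus $\Psi(z)/A_0(z)$ is even, and by symmetry so is $\Psi(\omega-z)/A_1(z)$. For $E>0$ and $\tau\in(0,\omega)$, each argument of $M$ in $\Psi(\tau)$ is non-real or has modulus less than $\pi/2+\omega$, so $\Psi(\tau)\neq0$.

Let $\gamma_0>0$. At $z=\zeta_0$ one factor of $\Psi$ has the argument $-\omega-\pi/2$ and vanishes simply. The other three arguments are
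\[
2z_0+\tfrac\pi2-\omega,\qquad z_0+z_1+\tfrac\pi2,\qquad z_0-z_1-\tfrac\pi2,
\]
and none is a pole. If $\Gamma_0$ is open, each of them is non-real or equal to $\pm\pi/2$. The side $\Gamma_1$ is symmetric. Hence $\Psi(\zeta_j)=0$ if $\gamma_j>0$, and $\Psi'(\zeta_j)\ne0$ if $\Gamma_j$ is open.

For $\zeta\notin\omega\mathbb Z$, the function $K(\cdot,\zeta)$ is even about $0$ and about $\omega$, and it is $O(e^{-\pi|\Im z|/\omega})$ at infinity. Its poles $\pm\zeta+2\omega\mathbb Z$ are simple, with residue $1$ at $\zeta$.

Let $\Gamma_j$ be open. The poles of $K(\cdot,\zeta_j)$ in $\Omega$ are the points $z_j-l\omega$ with $j+l$ even and $\omega-(z_j-l\omega)$ with $j+l$ odd, where $0\le\pi/2-l\omega\le\omega$. Starting from $\Psi(\zeta_j)=0$, the recurrence \eqref{rec} for $\Psi$ shows that $\Psi$ vanishes at these poles. Indeed, nothing is subtracted along the way, since the $A_i$ have no non-real interior zeros. Moreover, $K(\cdot,\zeta_j)$ is regular at $\zeta_{j+1}$ if $\gamma_{j+1}>0$. For either $\zeta_{j+1}$ is real, or both sides are open, and then $\Im\zeta_0<0<\Im\zeta_1$ and $\Re(\zeta_0+\zeta_1)=\omega$.

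It follows that $\widetilde S$ satisfies both parity relations and is bounded at infinity in $\Omega$. It is holomorphic in $\Omega$, apart from a jump on a compact part of $(0,\omega)$ when $E>0$. By the Sokhotski--Plemelj formula and by evaluation at $\zeta_j$, it satisfies \eqref{data}, and $\widetilde S_j(z_j)=0$ for the other sides with $\gamma_j>0$. Therefore $S^E-\widetilde S$ extends to an admissible function, and it vanishes by Lemma~\ref{lem-uniq}.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm-spec}}\label{app}

\subsection{Description of the spectrum}

Cutting off plane waves inside $U$, and the waves $e^{i\xi s_j-\gamma_jd_j}$ along $\Gamma_j$ when $\Re\gamma_j>0$, gives Weyl sequences for all points of $\Sigma$.

The operator $-d^2/ds^2$ on $(0,\infty)$ with $-f'(0)=\gamma_jf(0)$ is m-sectorial. Its explicit Green function shows that its spectrum is $[0,\infty)$, together with $-\gamma_j^2$ if $\Re\gamma_j>0$. By a partial Fourier transform, the half-plane Laplacian $Q_j$ with Robin parameter $\gamma_j$ has its spectrum in $\Sigma$. So does $Q_b=-\Delta$ in $\RR^2$.

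Suppose that $E\notin\Sigma$ is not an eigenvalue, and that $\|u_N\|=1$ and $(T-E)u_N\to0$. The sequence is bounded in $H^1(U)$, and its weak limit points belong to the kernel of $T-E$. So $u_N\to0$ in $L^2$ on bounded sets, and then in $H^1$ on bounded sets by Caccioppoli's inequality.

Take conical cut-offs with $\chi_0+\chi_1+\chi_b=\eta(r)$, where $\chi_j$ is supported in a thin cone along $\Gamma_j$ and $\chi_b$ vanishes near $\partial U$. Their derivatives tend to zero at infinity, so $(Q_i-E)\chi_iu_N\to0$ for $i\in\{0,1,b\}$. Hence $\chi_iu_N\to0$ and $u_N\to0$, a contradiction. Thus $\|(T-E)u\|\ge c\|u\|$. Complex conjugation gives the same bound for $T^*-\bar E$, so $E\notin\Spec T$.

\subsection{Algebraic multiplicity}

Fix $n$ with $\beta_n<\pi$. Let $\mathcal O$ be the open set of $\gamma\in\CC^2$ for which $n$ is allowed and $E_n\notin[0,\infty)$. By Subsection~\ref{ss-nec}, $\mathcal O$ is the image of the connected set
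\[
\{(k,z):\Re k>0,\ \beta_n-\tfrac\pi2<\rho(z)<\tfrac\pi2\}
\]
under the map $(k,z)\mapsto(k\sin z,k\sin(\beta_n-z))$. So $\mathcal O$ is connected.

Let $\gamma\in\mathcal O$. By \eqref{pj}, $E_n$ lies on neither of the rays $-\gamma_j^2+[0,\infty)$. Suppose that $m$ is allowed for parameters arbitrarily close to $\gamma$ and that $E_m(\gamma)=E_n(\gamma)$. The numbers $p_j$ for $m$ then have non-negative real parts and the same squares as those for $n$. So they are the same numbers, and $m=n$ as in Subsection~\ref{ss-exist}.

Consequently, for $\gamma'$ near $\gamma$, the only point of $\Spec T^{\gamma'}_\alpha$ in a fixed small disc about $E_n(\gamma)$ is $E_n(\gamma')$. The operators form a holomorphic family of type (B), so the Riesz projection of this point is continuous in $\gamma'$ \cite[Chapter VII]{K}. Its rank is therefore constant on $\mathcal O$. At the self-adjoint point $(1,1)\in\mathcal O$ the rank is $1$ by Theorem~\ref{thm-point}. \qed

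\end{document}
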